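\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tmix}{t_\mathsf{mix}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of the mixing bound for the transvection walk]{A short proof of the $O(n^2\log n)$ mixing bound for the transvection walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben-Hamou showed that random row additions mix an invertible binary $n\times n$ matrix in $O(n^2\log n)$ steps, using a logarithmic Sobolev inequality and Kassabov's estimate of the Kazhdan constant of $\mathrm{SL}_n(\Z)$. We give a proof that needs neither. The spectral gap comes from a computation with two anticommuting involutions, and the rest follows from the Golden--Thompson trace inequality. The resulting bound on the $\ell_2$-mixing time is $\frac14n^2\log n+O(n^2+n\log(1/\varepsilon))$.
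\end{abstract}

\maketitle

\section{Setting and main result}

Let $\Omega=\mathrm{SL}_n(\Z_2)$ and $N=n(n-1)$, and write $E_{ij}$ for the matrix units. For $i\neq j$, left multiplication by the elementary transvection $I+E_{ij}$ adds row $j$ to row $i$. The \emph{transvection walk} performs one of these $N$ operations at each step, chosen uniformly. Its transition matrix $P$ is symmetric, and it is irreducible by Gaussian elimination, so its stationary law $\pi$ is uniform on $\Omega$. We assume throughout that $n\geq3$. This is necessary, because for $n=2$ the chain is the simple random walk on a $6$-cycle, which is periodic.

For $\varepsilon\in(0,1)$, the $\ell_2$-mixing time $\tmix^{(2)}(\varepsilon)$ is the first integer $t\geq 0$ with $d(t)\leq\varepsilon$, where
\[
d(t)^2\;=\;\max_{x\in\Omega}\,\sum_{y\in\Omega}\pi(y)\left(\frac{P^t(x,y)}{\pi(y)}-1\right)^2 .
\]
The total variation distance to $\pi$ at time $t$ is at most $d(t)/2$. We prove the main theorem of~\cite{BH}, with explicit constants.

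\begin{theorem}\label{thm:mixing}
For all $n\geq 3$ and $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:main}
\tmix^{(2)}(\varepsilon)\;\leq\;\left\lceil \frac14\,n^2\log n+12n^2+12n\log\frac1\varepsilon\right\rceil .
\end{equation}
In particular, $\tmix^{(2)}(\varepsilon)\leq 13n^2\log n+12n\log(1/\varepsilon)$.
\end{theorem}

Let $1=\theta_1>\theta_2\geq\dots\geq\theta_{|\Omega|}$ be the eigenvalues of $P$. The return probabilities of a random walk on a group do not depend on the starting point, so the symmetry of $P$ gives
\begin{equation}\label{eq:spectral}
d(t)^2\;=\;|\Omega|\,P^{2t}(I,I)-1\;=\;\tr P^{2t}-1\;=\;\sum_{m\geq2}\theta_m^{2t}\, .
\end{equation}
Two estimates control this sum. The first locates the eigenvalues, and the second says that few of them are close to $1$. Put $\Delta=N(1-P)$, where, as below, a scalar stands for the corresponding multiple of the identity operator.

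\begin{proposition}\label{prop:gap}
For every $m\geq2$, we have $-\frac56\leq\theta_m\leq1-\frac1{12n}$.
\end{proposition}

\begin{proposition}\label{prop:trace}
For every $u\geq0$, we have $\tr e^{-u\Delta}\leq 2^n\left(1+e^{-2u}\right)^N$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Let $t$ be the right-hand side of~\eqref{eq:main}. Then $2t\geq uN+r$, where $u=\frac12\log n$ and $r=24n^2+24n\log(1/\varepsilon)$. If $m\geq2$ and $\theta_m\geq0$, Proposition~\ref{prop:gap} gives
\[
\theta_m^{2t}\;\leq\;e^{-2t(1-\theta_m)}\;\leq\;e^{-r/(12n)}\,e^{-uN(1-\theta_m)}\, .
\]
By Proposition~\ref{prop:trace}, the contribution of these eigenvalues to~\eqref{eq:spectral} is at most
\[
e^{-r/(12n)}\tr e^{-u\Delta}\;\leq\;\varepsilon^2e^{-2n}\,2^n\left(1+\tfrac1n\right)^{N}\;\leq\;\varepsilon^2e^{-2n}\,2^ne^{n-1}\;\leq\;\varepsilon^2/2\, .
\]
The negative eigenvalues contribute at most $|\Omega|(5/6)^r\leq2^{n^2}e^{-r/6}=2^{n^2}e^{-4n^2}\varepsilon^{4n}\leq\varepsilon^2/2$. Hence $d(t)\leq\varepsilon$.
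\end{proof}

Beyond basic linear algebra, the only result we quote is the Golden--Thompson inequality \cite{Golden,Thompson} (see also \cite[Section IX.3]{Bhatia}): for real symmetric matrices $X,Y$ of the same size,
\begin{equation}\label{eq:GT}
\tr e^{X+Y}\;\leq\;\tr\left(e^Xe^Y\right).
\end{equation}

\section{Related work}

Diaconis and Saloff-Coste~\cite{DSC1} bounded the $\ell_2$-mixing time of this walk by $O(n^4)$. Kassabov's estimate of the Kazhdan constant of $\mathrm{SL}_n(\Z)$~\cite{Kassabov} implies a spectral gap of order $1/n$, and hence a bound of $O(n^3)$. Theorem~\ref{thm:mixing}, with unspecified constants, is due to Ben-Hamou~\cite{BH}. She extends functions on $\Omega$ to all binary matrices, tensorizes entropy over the rows, and applies the logarithmic Sobolev inequality of the hypercube. Kassabov's theorem absorbs the remaining variance term. Mixing then follows from hypercontractivity~\cite{DSC2}, together with a bound on the least eigenvalue from~\cite{DSC1}. None of these ingredients is used here. In particular, we prove the spectral gap bound rather than quote it, and we bypass the logarithmic Sobolev inequality of~\cite{BH} rather than reprove it.

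Among later works, Pillai and Smith~\cite{PS} study the first $k$ columns of the walk, starting as in~\cite{BH} from a comparison with a larger state space. Braverman, Jain and Newman~\cite{BJN} treat marginals over large fields, and Wang~\cite{Wang} studies the logarithmic Sobolev constant of the walk driven by all transvections. The walk over $\Z_p$ is the subject of a preprint of Ben-Hamou and Overgaard~\cite{BO}, whose full text we have not seen.

The strategy behind Proposition~\ref{prop:gap} is well established. Bounding a gap by expanding $\Delta^2$ into local terms is the method of Knabe~\cite{Knabe}. It was used with triples of indices by Caputo~\cite{Caputo}, and recently for random circuits by Baer and Haah~\cite{BaerHaah}. Our splitting of $\Delta^2$ is that of Kaluba, Kielak and Nowak~\cite{KKN}, who verify the local inequality for $\mathrm{SL}_n(\Z)$ by computer. The four-term expression~\eqref{eq:Q} appears in work of Ozawa~\cite{Ozawa}, as does the idea of diagonalizing the center of a Heisenberg subgroup. In his setting, this leads to five indices and to estimates on almost Mathieu operators. What we add is the observation that, over $\Z_2$, the expression~\eqref{eq:Q} satisfies the required inequality on its own, by a computation of a few lines.

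Bounding partition functions is the original purpose of~\eqref{eq:GT}. We do not know of an earlier application to this walk, or of an earlier statement of Proposition~\ref{prop:trace}.

\section{Proof of Proposition~\ref{prop:gap}}

For $g\in\Omega$, let $L_g$ be the operator on $\R^\Omega$ that sends each basis vector $\delta_x$ to $\delta_{gx}$, so that $L_gL_h=L_{gh}$. For symmetric operators, $X\succeq Y$ means that $X-Y$ is positive semidefinite. Recall that a product of two commuting positive semidefinite operators is positive semidefinite.

The operators $s_{ij}=L_{I+E_{ij}}$ are symmetric involutions. Therefore $D_{ij}=1-s_{ij}\succeq0$, and
\[
P\;=\;\frac1N\sum_{i\neq j}s_{ij}\, ,\qquad \Delta\;=\;\sum_{i\neq j}D_{ij}\, .
\]

We first work with three distinct indices $i,j,k$. Write $a=s_{ij}$, $b=s_{jk}$ and $c=s_{ik}$. Multiplying the corresponding transvections shows that $c$ commutes with $a$ and $b$, and that $ab=bac$. Consider the symmetric operator
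\begin{equation}\label{eq:Q}
\begin{aligned}
Q_{ijk}\;&=\;D_{ij}D_{jk}+D_{jk}D_{ij}+D_{ij}D_{ik}+D_{jk}D_{ik}\\
&=\;(1-a)(1-b)+(1-b)(1-a)+(2-a-b)(1-c)\, .
\end{aligned}
\end{equation}
We claim that
\begin{equation}\label{eq:local}
Q_{ijk}\;\succeq\;\tfrac16D_{ik}\qquad\text{and}\qquad a+b+c\;\succeq\;-\tfrac52\, .
\end{equation}
The two eigenspaces of $c$ are orthogonal and are preserved by $a$ and $b$, so we may check~\eqref{eq:local} on each of them.
\begin{itemize}
\item Where $c=1$, the operators $a$ and $b$ commute. Thus $Q_{ijk}=2(1-a)(1-b)\succeq0=\frac16D_{ik}$, and $a+b+c\succeq-1$.
\item Where $c=-1$, we have $ab+ba=0$. Thus $(a+b)^2=2$, and $-\sqrt2\preceq a+b\preceq\sqrt2$. It follows that
\[
Q_{ijk}\;=\;6-4(a+b)\;\succeq\;6-4\sqrt2\;\succeq\;\tfrac13\;=\;\tfrac16D_{ik}\, ,
\]
and that $a+b+c\succeq-1-\sqrt2\succeq-\frac52$.
\end{itemize}

Averaging the second inequality of~\eqref{eq:local} over all ordered triples gives $3P\succeq-\frac52$, which is the lower bound on $\theta_m$.

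For the upper bound, write $\Delta=\sum_e\Delta_e$, where $e=\{i,j\}$ runs over unordered pairs and $\Delta_e=D_{ij}+D_{ji}$. If $e$ and $f$ are equal or disjoint, then $\Delta_e$ and $\Delta_f$ commute, so $\Delta_e\Delta_f\succeq0$. Dropping these terms from $\Delta^2=\sum_{e,f}\Delta_e\Delta_f$ leaves a sum over ordered triples of distinct indices:
\[
\Delta^2\;\succeq\;\sum_{i,j,k}(D_{ij}+D_{ji})(D_{jk}+D_{kj})\;=\;\sum_{i,j,k}Q_{ijk}\;\succeq\;\frac16\sum_{i,j,k}D_{ik}\;=\;\frac{n-2}6\,\Delta\, .
\]
For the first equality, rename the summation indices so that $D_{ji}D_{kj}$, $D_{ji}D_{jk}$ and $D_{ij}D_{kj}$ become the second, third and fourth terms in the first line of~\eqref{eq:Q}. Every nonzero eigenvalue of $\Delta$ is therefore at least $(n-2)/6$. For $m\geq2$ and $n\geq3$, this gives
\[
1-\theta_m\;\geq\;\frac{n-2}{6n(n-1)}\;\geq\;\frac1{12n}\, ,
\]
as required.\qed

\section{Proof of Proposition~\ref{prop:trace}}

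Fix $u\geq0$. For a set $S$ of elementary transvections, let $\langle S\rangle$ be the subgroup it generates, and put
\[
M_S\;=\;u\sum_{g\in S}L_g\, ,\qquad Z(S)\;=\;\frac1{|\Omega|}\tr e^{M_S}\, .
\]
The trace of $L_g$ is $|\Omega|$ if $g=I$, and $0$ otherwise. For a single transvection $g$, we have $e^{uL_g}=\cosh u+(\sinh u)L_g$, so $Z(\{g\})=\cosh u$.

The main observation is that
\begin{equation}\label{eq:submult}
Z(S\cup T)\;\leq\;Z(S)\,Z(T)\qquad\text{whenever }\langle S\rangle\cap\langle T\rangle=\{I\}\, .
\end{equation}
Indeed, expanding the exponentials gives $e^{M_S}=\sum_{g\in\langle S\rangle}\alpha_gL_g$ and $e^{M_T}=\sum_{h\in\langle T\rangle}\beta_hL_h$, and taking traces shows that $\alpha_I=Z(S)$ and $\beta_I=Z(T)$. By the hypothesis, $S$ and $T$ are disjoint, and a product $gh$ with $g\in\langle S\rangle$ and $h\in\langle T\rangle$ equals $I$ only if $g=h=I$. So~\eqref{eq:GT} yields
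\[
Z(S\cup T)\;=\;\frac1{|\Omega|}\tr e^{M_S+M_T}\;\leq\;\frac1{|\Omega|}\sum_{g,h}\alpha_g\beta_h\tr L_{gh}\;=\;\alpha_I\beta_I\, ,
\]
which proves~\eqref{eq:submult}.

Now let $S_+=\{I+E_{ij}:i<j\}$ and $S_-=\{I+E_{ij}:i>j\}$. List $S_+$ in lexicographic order of $(i,j)$. No element of this list lies in the group generated by its predecessors. To see this, start from $I$ and apply any sequence of operations that precede $(i,j)$. The rows of index greater than $i$ never change, and row $i$ only receives rows $l$ with $i<l<j$, which vanish in column $j$. The $(i,j)$ entry therefore stays $0$.

Since each transvection has order $2$, we can apply~\eqref{eq:submult} to add the elements of $S_+$ one at a time. This gives $Z(S_+)\leq(\cosh u)^{N/2}$, and reversing the order of the indices gives the same bound for $Z(S_-)$. The groups $\langle S_+\rangle$ and $\langle S_-\rangle$ consist of upper and lower unitriangular matrices respectively, so they meet only in $I$. One more application of~\eqref{eq:submult} gives $Z(S_+\cup S_-)\leq(\cosh u)^N$. Finally, $|\Omega|\leq2^{n^2}=2^{n+N}$, and so
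\[
\tr e^{-u\Delta}\;=\;|\Omega|\,e^{-uN}Z(S_+\cup S_-)\;\leq\;2^{n+N}\left(e^{-u}\cosh u\right)^N\;=\;2^n\left(1+e^{-2u}\right)^N ,
\]
as required.\qed

\end{document}
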